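\documentclass{article}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\braket}[2]{\langle #1 | #2 \rangle}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Nearly maximal entropic uncertainty for most incomplete sets of mutually unbiased observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete set of $N+1$ mutually unbiased bases in dimension $N$ forces an average measurement entropy of at
least $\log\frac{N+1}{2}$ on every state. For $M$ such bases the known relations guarantee only about the larger
of $\frac12\log N$ and $\log M$. This paper shows that almost every choice of $M$ bases from any complete set
satisfies the bound for the complete set, up to a vanishing error, as soon as $M\gg\sqrt N\log N$. For smaller
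$M$, almost every choice gives at least the larger of $2\log m$ and $\frac12\log N+\frac34\log m$, up to a
constant, where $m=M/\log N$. The earlier bounds are thus exceeded by an unbounded amount throughout the range
$\log N\ll M\ll N$. Some sets must be excluded: whenever $N$ and $M$ are powers of two with $\sqrt N\le M\le N$,
we construct $M$ unbiased bases and a state whose entropy in each of them is exactly $\log M$.
\end{abstract}

\section{Background and prior work}

An entropic uncertainty relation limits how predictable several measurements can be on a single state. Measuring
a state $\rho$ in an orthonormal basis $\{\ket{a_i^{(k)}}\}_{i=1}^N$, $N\ge2$, gives outcome $i$ with probability
$p_i^{(k)}=\bra{a_i^{(k)}}\rho\ket{a_i^{(k)}}$. The entropy and the purity of this distribution are
$$ H_k=-\sum_{i=1}^N p_i^{(k)}\log p_i^{(k)},\qquad \pi_k=\sum_{i=1}^N\big[p_i^{(k)}\big]^2 . $$
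All logarithms are natural. For a set $S$ of $M$ bases we seek lower bounds on
$$ \bar H_S=\frac1M\sum_{k\in S}H_k . $$
The bases are mutually unbiased if any two vectors from different bases have squared overlap $1/N$. Complete sets,
of $N+1$ such bases, exist in every prime power dimension \cite{ivanovic81,wootters}.

Sharpening a result of Deutsch \cite{deutsch}, Maassen and Uffink \cite{maassen} proved that $H_k+H_l\ge\log N$
for two unbiased bases. Averaging over pairs gives, for $M\ge2$,
\begin{equation}
\label{eq:pair}
\bar H_S\ge\tfrac12\log N .
\end{equation}
For a complete set, Ivanovi\'c \cite{ivanovic92} and S\'anchez \cite{sanchez} obtained the much stronger relation
\begin{equation}
\label{eq:san}
\bar H_S\ge\log\frac{N+1}{2}.
\end{equation}
Azarchs \cite{azarchs} treated subsets of a complete set, with $M\sim N/\log N$ in mind, and found
\begin{equation}
\label{eq:aza}
\bar H_S\ge\log\frac{NM}{N+M-1}.
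\end{equation}
Wu, Yu and M\o lmer \cite{wu} extended this to all sets of unbiased bases. They showed that any $L$ such bases obey
\begin{equation}
\label{eq:pisum}
\sum_{k=1}^L\pi_k\le\Pi+\frac{L-1}{N},\qquad \Pi=\Tr(\rho^2),
\end{equation}
which for $L=N+1$ is an equality due to Larsen \cite{larsen}. Refinements of (\ref{eq:aza}) appear in
\cite{azarchs,wu,huang}. They rest on (\ref{eq:pisum}), so for pure states they cannot exceed $\log M$.

Particular sets can be poor. Ballester and Wehner \cite{ballester} showed that (\ref{eq:pair}) can be tight for
up to $\sqrt N$ bases in square dimensions. In prime dimensions, Ambainis \cite{ambainis} found $N^\alpha$ unbiased
bases and a state with $\bar H_S\le(\frac{1+\alpha}{2}+o(1))\log N$. Independent Haar random bases do far better,
reaching $(1-\frac1M)\log N-O(1)$ \cite{hayden,fawzi,adamczak}, but they are not mutually unbiased. Numerical
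work on `locking' \cite{locking} suggested that unbiased bases can also do well, and exact minima are known in
some small dimensions \cite{riccardi}. For large $N$, however, we know of no published relation for unbiased
bases that exceeds the better of (\ref{eq:pair}) and (\ref{eq:aza}) by an unbounded amount; see the surveys
\cite{wehner,coles}.

This paper derives such relations for all but a fraction $1/N$ of the $M$-element subsets of any complete set.
Each good subset satisfies them for all states at once, so the state may be chosen after the bases are known. The
main relation, (\ref{eq:main}), recovers the full strength of (\ref{eq:san}) from little more than $\sqrt N$
bases. Relations (\ref{eq:square}) and (\ref{eq:small}) cover smaller sets. The last section shows that
(\ref{eq:aza}) is essentially optimal among bounds valid for every set.

The closest precedent we know is in coding theory. Lund and Potukuchi \cite{lund} showed that randomly puncturing
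a code of large distance improves the Johnson bound for list recovery by a square root, as happens here. Our use
of tensor powers with a matrix concentration inequality was suggested by the work of Bri\"et and Gopi
\cite{briet}.

\section{Result for the intermediate domain}
\label{sec:main}

The purities alone cannot improve on $\log M$, since a vector from one of the chosen bases already has average
purity at least $1/M$. We replace them by an observable on $\ell$ copies of the state. Its logarithm bounds the
entropy, and its mean is controlled by (\ref{eq:pisum}).

The observable counts coincidences, an approach to entropy that goes back to Ma \cite{ma}. Let
$x_1,\dots,x_\ell$ be independent samples from a distribution $p$ with entropy $H$ and purity $\pi$. Let $C$ be
the number of pairs $i<j$ with $x_i=x_j$, and put
$$ T=\frac{\ell(\ell+1)}{2},\qquad z(x_1,\dots,x_\ell)=\frac{1+(1+2/\ell)\,C}{T}. $$
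Since $\E\,C=\binom\ell2\pi$ and $(1+2/\ell)\binom\ell2=T-1$,
\begin{equation}
\label{eq:meanz}
\E\,z=\frac{1+(T-1)\pi}{T}\le\pi+\frac1T .
\end{equation}
Now draw one more sample $x_{\ell+1}$, and let $C'$ count the coinciding pairs among all $\ell+1$ samples. Let
$n_i$ be the number of $j\le\ell$ with $x_j=x_i$, including $j=i$. If $x_{\ell+1}=x_1$ then $C'=C+n_1$. The $T$
pairs of indices play symmetric roles, so with the convention $0/0=0$,
$$ 1\ge\Pr(C'\ge1)=T\;\E\,\frac{\mathbf 1[x_{\ell+1}=x_1]}{C'}=\E\,\frac{T\,p(x_1)}{C+n_1}. $$
Jensen's inequality turns this into $\log T-H\le\E\log(C+n_1)$. The same holds with any $n_i$ in place of $n_1$.
We average over $i$, using $\sum_in_i=\ell+2C$ and the concavity of the logarithm, and get
$\log T-H\le\E\log(C+1+2C/\ell)$. That is,
\begin{equation}
\label{eq:coin}
H\ge-\E\log z .
\end{equation}

Next we need to pass from a family of operators to a random part of it. This step is the matrix Laplace transform
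method of Ahlswede and Winter \cite{ahlswede} in Tropp's form \cite{tropp}, with Hoeffding's treatment of sampling
without replacement \cite{hoeffding,gross}. Let $Z_1,\dots,Z_L$ be positive definite operators on a space of
dimension $D$, with mean $\bar Z$, and let $1\le M\le L$. Lieb \cite{lieb} proved that
$Z\mapsto\Tr\exp(A+\log Z)$ is concave on positive definite operators for every Hermitian $A$. If
$k_1,\dots,k_M$ are independent and uniform in $\{1,\dots,L\}$, applying this to one index at a time gives
$$ \E\,\Tr\exp\Big(\sum_{j=1}^M\log Z_{k_j}-M\log\bar Z\Big)\le\Tr\exp(0)=D . $$
Complete $\{k_1,\dots,k_M\}$ to a set $S$ of exactly $M$ elements, uniformly at random. The procedure is
invariant under permutations of $\{1,\dots,L\}$. Hence $S$ is uniformly distributed, and given $S$, each of its
elements occurs among the $k_j$ once on average. The conditional mean of the exponent is therefore
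$X_S=\sum_{k\in S}\log Z_k-M\log\bar Z$, and convexity of $\Tr\exp$ gives $\E\Tr\exp X_S\le D$.

By Markov's inequality, for all but a fraction $e^{-t}$ of the sets $S$ the largest eigenvalue of $X_S$ is at most
$\log D+t$. Every density operator $\omega$ satisfies $\Tr(\omega\log\bar Z)\le\log\Tr(\omega\bar Z)$. So for
these $S$, and for all $\omega$ simultaneously,
\begin{equation}
\label{eq:sample}
\frac1M\sum_{k\in S}\Tr(\omega\log Z_k)\le\log\Tr(\omega\bar Z)+\frac{\log D+t}{M}.
\end{equation}

Given $L$ mutually unbiased bases, let $Z_k$ be the operator on $(\mathbb C^N)^{\otimes\ell}$ that has eigenvalue
$z(x_1,\dots,x_\ell)$ on $\ket{a_{x_1}^{(k)}}\otimes\cdots\otimes\ket{a_{x_\ell}^{(k)}}$. These operators do not
depend on the state, and $D=N^\ell$. For $\omega=\rho^{\otimes\ell}$, relation (\ref{eq:coin}) says that
$H_k\ge-\Tr(\omega\log Z_k)$, while (\ref{eq:meanz}) and (\ref{eq:pisum}) bound $\Tr(\omega\bar Z)$. We conclude
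that for each integer $\ell\ge1$ and each $t>0$, all but a fraction $e^{-t}$ of the $M$-element subsets $S$
satisfy, for every state,
\begin{equation}
\label{eq:general}
\bar H_S\ge-\log\left(\frac{N\Pi+L-1}{NL}+\frac{2}{\ell(\ell+1)}\right)-\frac{\ell\log N+t}{M}.
\end{equation}

From now on write
$$ m=\frac{M}{\log N}. $$
With $t=\log N$ the last term of (\ref{eq:general}) is $(\ell+1)/m$. If $m/\sqrt L\to\infty$ we may choose
$\sqrt L\ll\ell\ll m$, and we obtain (\ref{eq:aza}) with $L$ in place of $M$, up to $o(1)$.

For a complete set, $L=N+1$, the first fraction in (\ref{eq:general}) is at most $2/(N+1)$. Suppose that
$m\ge\sqrt N$, and take $\ell=\lceil x\rceil$ with $x^3=2(N+1)m$. The loss relative to (\ref{eq:san}) is at most
$$ \frac{N+1}{x^2}+\frac{x+2}{m}=\frac32\left(\frac{2(N+1)}{m^2}\right)^{1/3}+\frac2m
\le4\left(\frac{N}{m^2}\right)^{1/3}. $$
Thus, \emph{for $\sqrt N\log N\le M\le N+1$, all but a fraction $1/N$ of the $M$-element subsets of any complete
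set satisfy, for every state,}
\begin{equation}
\label{eq:main}
\sum_{k\in S}H_k\ge M\left[\log\frac{N+1}{2}-4\left(\frac{\sqrt N\log N}{M}\right)^{2/3}\right].
\end{equation}
If instead $1\le m\le\sqrt N$, take $\ell=\lceil m\rceil$. The argument of the logarithm in (\ref{eq:general}) is
then at most $4/m^2$, and $(\ell+1)/m\le3$. Again with an exceptional fraction of at most $1/N$,
\begin{equation}
\label{eq:square}
\sum_{k\in S}H_k\ge M\left[2\log\frac{M}{\log N}-5\right].
\end{equation}

At $M\sim N/\log N$, relation (\ref{eq:aza}) falls short of $\log N$ by about $\log\log N$ per basis, whereas
(\ref{eq:main}) falls short by $\log2+o(1)$. At $M=N^\alpha$ with $\frac12<\alpha<1$, the bound on $\bar H_S$
rises from $\alpha\log N$ to $\log(N/2)-o(1)$. For instance, with $N=2^{40}$ and $M=2^{30}$ it rises from $30$ bits
to more than $38$, out of a possible $40$.

Little room remains in this range. A uniformly random pure state has mean entropy
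$\frac12+\frac13+\dots+\frac1N$ in any basis \cite{jones}. So no set of bases, unbiased or not, guarantees more
than $\log N-(1-\gamma)+o(1)$, where $\gamma$ is Euler's constant. For $M\gg\sqrt N\log N$, relation
(\ref{eq:main}) is asymptotically within $0.4$ bits per basis of that limit.

There is also a consequence for locking. If a uniformly random message $i$ is encoded as $\ket{a_i^{(k)}}$ with a
uniformly random key $k\in S$, the information accessible without the key is at most $\log N-\min_\rho\bar H_S$
\cite{locking}. Unbiased bases therefore lock all but $1+o(1)$ bits of an $n$-bit message with a key of
$n/2+O(\log n)$ bits. The same guarantee from (\ref{eq:aza}) needs a key of $n-o(1)$ bits. Much shorter keys are
possible if unbiasedness is not required \cite{hayden,fawzi}.

\section{Result for smaller sets}
\label{sec:small}

Relation (\ref{eq:square}) improves on (\ref{eq:pair}) only when $m\gg N^{1/4}$, because coincidences are too
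rare among fewer copies. To go lower we supply, along with the copies, a short classical description of the state.
It is obtained by Maurey's method of sampling coordinates, as used for sparse recovery in \cite{rudelson}.
Throughout this section $S$ is drawn from a complete set, $N\ge3$ and $\log N\le M\le N^{2/3}$. All constants,
including those in $O(\cdot)$, are absolute.

We begin with an estimator. Let $\xi$ be a unit vector in the span of at most $s$ vectors of basis $k_0$, and let
$Q$ project onto the span of those on which its coefficient is nonzero. Draw $v_1,\dots,v_\ell$ independently from
this basis with probabilities $|\braket{v}{\xi}|^2$, and put
$$ \ket\phi=\frac1\ell\sum_{i=1}^\ell\frac{\ket{v_i}}{\braket{\xi}{v_i}} . $$
The error $\eta=\phi-\xi$ has mean zero, and
$\E\ket\eta\bra\eta=(Q-\ket\xi\bra\xi)/\ell\le Q/\ell$. Let $\phi'=\xi+\eta'$ be an independent copy of $\phi$.
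Fix a basis $k\ne k_0$, and write $p(w)=|\braket{w}{\xi}|^2$ for its vectors $w$. Let $w_1,\dots,w_\ell$ be the
outcomes of measuring $\ell$ copies of $\xi$ in this basis, and define
$$ Y=\frac1\ell\sum_{i=1}^\ell\braket{\phi'}{w_i}\braket{w_i}{\phi},\qquad
Y_0=\frac1\ell\sum_{i=1}^\ell p(w_i), $$
$$ \sigma^2=\frac{s}{N\ell},\qquad \epsilon=\frac{\sigma^2}{\sqrt\ell}. $$
Unbiasedness gives $\bra wQ\ket w\le\ell\sigma^2$, and hence $\E|\braket{w}{\eta}|^2\le\sigma^2$.

To compare $Y$ with $Y_0$, let $W$ be the set of outcomes with $p(w)\le10^4\sigma^2$. Put
$R=\frac1\ell\sum_{i:\,w_i\in W}\ket{w_i}\bra{w_i}$ and
$$ Y_W=\bra\xi R\ket\xi,\qquad \Delta_W=\bra{\eta'}R\ket\xi+\bra\xi R\ket\eta+\bra{\eta'}R\ket\eta . $$
Define the same quantities for the complement $W'$. Then $Y_0=Y_W+Y_{W'}$ and $Y=Y_0+\Delta_W+\Delta_{W'}$.
Given the $w_i$, the mean of $|\Delta_{W'}|$ is at most
$$ \frac1\ell\sum_{i:\,w_i\in W'}\Big(2\sigma\sqrt{p(w_i)}+\sigma^2\Big)\le\frac{Y_{W'}}{40}. $$
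So $|\Delta_{W'}|\le Y_{W'}/2$ with probability at least $0.95$.

For $W$ we use second moments. Let $\Lambda=\sum_{w\in W}p(w)\ket w\bra w$, $a=\sum_{w\in W}p(w)^2$ and
$b=\sum_{w\in W}p(w)^3$, so that $b\le10^4\sigma^2a$. Separating equal from distinct sample indices,
$$ \E\,RQR\le\sigma^2\Lambda+\Lambda Q\Lambda\le\sigma^2\Lambda+\Lambda^2 . $$
The three terms of $\Delta_W$ are uncorrelated, since $\eta$ and $\eta'$ are independent with mean zero. Therefore
\begin{align*}
\E|\Delta_W|^2&\le\frac2\ell\,\E\bra\xi RQR\ket\xi+\frac1{\ell^2}\,\E\Tr(QRQR)\\
&\le\frac2\ell(\sigma^2a+b)+\frac{\sigma^2}{\ell}(\sigma^2+a)=O(\epsilon^2+\epsilon a).
\end{align*}
Also $Y_W$ has mean $a$ and variance at most $b/\ell=O(\epsilon a)$. By Chebyshev's inequality, with probability
at least $0.9$ both $|\Delta_W|$ and $|Y_W-a|$ are $O(\sqrt{\epsilon^2+\epsilon a})$, and so at most
$a/4+O(\epsilon)$. In that case $|\Delta_W|\le Y_W/2+O(\epsilon)$. Combining the two parts, and using
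$a\le\E\,Y_0=\pi_k$, we find a constant $c_1$ for which
\begin{equation}
\label{eq:estimator}
\E|Y|\le c_1(\pi_k+\epsilon),\qquad \Pr\Big(|Y|\ge\tfrac12Y_0-c_1\epsilon\Big)\ge\tfrac34 .
\end{equation}

We now use $Y$ to rule out concentrated states. For $s\ge1$, let $\mu_S(s)$ be the largest eigenvalue attained by
an operator $A=\frac1M\sum_{k\in S}P_k$, where each $P_k$ projects onto the span of at most $s$ vectors of basis
$k$. Let $c_2$ be a sufficiently large constant, and suppose that $0<\nu\le1$ satisfies
\begin{equation}
\label{eq:conditions}
\nu^2m\ge c_2,\qquad \nu^3\ge c_2\frac sN,\qquad \nu^{9/2}\ge c_2\frac{s^2}{Nm^{3/2}} .
\end{equation}
We will show that $\mu_S(s)<\sqrt\nu$ for all but a fraction $N^{-2}$ of the sets $S$. Put
$\ell=\lfloor\nu m/1000\rfloor$ and $\tau=\nu^2/(512s)$. The first condition gives $\ell\ge\nu m/2000$ and
$\nu\ell\ge128$. The other two show that $1/(N\tau)$ and $\epsilon/\tau$ are $O(\nu/c_2)$. For large $c_2$ we
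therefore have
\begin{equation}
\label{eq:tau}
c_1\left(\frac2N+\epsilon\right)\le\frac{\nu\tau}{100}.
\end{equation}

Let $\Gamma$ be the set of nonzero numbers $(j_1+ij_2)/\sqrt{j_3}$ with integers $|j_1|,|j_2|\le N^2$ and
$1\le j_3\le2N^5$, so that $|\Gamma|\le N^{12}$. A \emph{description} consists of an index $k_0$ and a list of
$2\ell$ vectors $v$ of that basis, each with a number from $\Gamma$ that stands for $\braket{v}{\xi}$. It
determines $\phi$ and $\phi'$, and there are at most $N^{28\ell}$ descriptions. Take a register with one basis
state per description, together with $(\mathbb C^N)^{\otimes\ell}$. The total dimension is $D\le N^{29\ell}$.

On this space let $G_k$ be the projector for the following test. Read the description, measure the $\ell$ systems
in basis $k$, and accept if $k\ne k_0$ and $|Y|\ge\tau$. Apply (\ref{eq:sample}) with $Z_k=I+G_k$ and
$t=\ell\log N$. Outside a fraction $N^{-\ell}\le N^{-2}$ of the sets $S$, every $\omega$ satisfies
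\begin{equation}
\label{eq:test}
\frac{\log2}{M}\sum_{k\in S}\Tr(\omega G_k)\le\frac1{N+1}\sum_{k=1}^{N+1}\Tr(\omega G_k)+\frac{30\ell}{m}.
\end{equation}

Suppose that such a set has $\mu=\mu_S(s)\ge\sqrt\nu$, attained by an operator $A$ with unit eigenvector $\psi$.
Some $k_0\in S$ has $\bra\psi P_{k_0}\ket\psi\ge\mu$. Since $A\ge\mu\ket\psi\bra\psi$, the unit vector $\xi_0$
along $P_{k_0}\psi$ has $\bra{\xi_0}A\ket{\xi_0}\ge\mu^2\ge\nu$. Round the coordinates of $N^2\xi_0$ in basis $k_0$
to the nearest Gaussian integers, and normalize. The resulting vector $\xi$ has at most $s$ nonzero coordinates,
all in $\Gamma$, and $\|\xi-\xi_0\|\le2N^{-3/2}$. As $\nu\ge c_2/N$,
$$ \bra\xi A\ket\xi\ge\nu-4N^{-3/2}\ge\nu/2 . $$
Let $\omega$ consist of a random description of $\xi$, drawn as above, and $\ell$ copies of $\xi$.

At least $\nu M/4-1\ge\nu M/5$ indices $k\in S$ other than $k_0$ have $\bra\xi P_k\ket\xi\ge\nu/4$. For each of
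them, the outcomes with $p(w)\ge\nu/(8s)$ have total probability at least $\nu/8$. By Chebyshev's inequality at
least $\nu\ell/16$ of the $w_i$ are such outcomes, except with probability $32/(\nu\ell)\le\frac14$. When this
happens, $Y_0\ge4\tau$. By (\ref{eq:estimator}) and (\ref{eq:tau}), the test for each such $k$ accepts with
probability at least $\frac12$. The left side of (\ref{eq:test}) is therefore at least
$(\log2)\nu/10>0.06\,\nu$.

On the other hand, Markov's inequality and (\ref{eq:estimator}) give
$\Tr(\omega G_k)\le c_1(\pi_k+\epsilon)/\tau$ for every $k$. The purities of $\xi$ average to at most $2/N$ over
the complete set. By (\ref{eq:tau}), the right side of (\ref{eq:test}) is at most $0.01\,\nu+0.03\,\nu$. This
contradiction proves that $\mu_S(s)<\sqrt\nu$.

It remains to sum over scales. For integers $u\ge0$ put
$$ s_u=\sqrt N\,m^{3/4}e^{-u},\qquad \nu_u=c_2e^{-u/4}. $$
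Since $1\le m\le N^{2/3}$ we have $s_0\le N$. For $u\le\log m$ we also have $s_u\ge1$, and $(s_u,\nu_u)$ satisfies
(\ref{eq:conditions}). There are at most $N$ such $u$. So outside a fraction $1/N$ of the sets, all of them
satisfy $\mu_S(s_u)\le\sqrt{\nu_u}$; this is trivial when $\nu_u>1$. For larger $u$ we use the bound
$\mu_S(s)\le1/M+s/\sqrt N$. It holds for every $S$, because the Gram matrix of the vectors that make up $MA$ has
absolute row sums at most $1+Ms/\sqrt N$.

Now take any state. Choose $k\in S$ uniformly, measure in basis $k$ with outcome $i$, and let
$V=-\log p_i^{(k)}$. Then $V\ge0$ and $\E V=\bar H_S$. Each basis has at most $s$ outcomes of probability at least
$1/s$, so $\Pr(V\le\log s)\le\mu_S(s)$. Moreover $\log s_0-V$ is at most the number of integers $u\ge0$ with
$V\le\log s_u$. Hence
\begin{align*}
\log s_0-\bar H_S&\le\sum_{0\le u\le\log s_0}\mu_S(s_u)\\
&\le\sum_{u\ge0}\sqrt{c_2}\,e^{-u/8}+\frac{1+\log N}{M}+\sum_{u>\log m}m^{3/4}e^{-u}=O(1).
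\end{align*}
We have shown that \emph{there is an absolute constant $c$ such that, for $\log N\le M\le N^{2/3}$, all but a
fraction $1/N$ of the $M$-element subsets of any complete set satisfy, for every state,}
\begin{equation}
\label{eq:small}
\sum_{k\in S}H_k\ge M\left[\frac12\log N+\frac34\log\frac{M}{\log N}-c\right].
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=7cm,y=6cm]
\draw[->] (0,0.4)--(1.07,0.4) node[right]{$\alpha$};
\draw[->] (0,0.4)--(0,1.08) node[above]{$\bar H_S/\log N$};
\draw[very thick] (0,0.5)--(0.4,0.8)--(0.5,1)--(1,1);
\draw[dashed] (0,0.5)--(0.5,0.5)--(1,1);
\foreach \x/\lab in {0/0,0.4/{\frac25},0.5/{\frac12},1/1}
  \draw (\x,0.4)--(\x,0.39) node[below]{$\lab$};
\foreach \y/\lab in {0.5/{\frac12},0.8/{\frac45},1/1}
  \draw (0,\y)--(-0.01,\y) node[left]{$\lab$};
\end{tikzpicture}
\caption{Leading terms of the bounds for $M=N^\alpha$. The solid line is the best of (\ref{eq:small}),
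(\ref{eq:square}) and (\ref{eq:main}), valid for almost every subset of a complete set. The dashed line is the
better of the earlier bounds (\ref{eq:pair}) and (\ref{eq:aza}), valid for every set.}
\label{fg:graph}
\end{figure}

Relation (\ref{eq:small}) is stronger than (\ref{eq:square}) for $m\ll N^{2/5}$. Together with (\ref{eq:main}), it
exceeds both (\ref{eq:pair}) and (\ref{eq:aza}) by an amount per basis that tends to infinity whenever
$M/\log N\to\infty$ and $M/N\to0$. Figure \ref{fg:graph} compares the leading terms. The coefficient
$\frac12+\frac34\alpha$ also exceeds the $\frac12+\frac12\alpha$ of Ambainis's examples, so those sets are
atypical.

\section{Result for the worst sets}
\label{sec:worst}

To see that exceptions are unavoidable above $\sqrt N$ as well, we use the standard construction of unbiased bases
from binary symmetric forms \cite{wootters,calderbank}. Let $N=2^n$, and let $\beta$ be a symmetric bilinear form
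on $\mathbb F_2^n$, with matrix $B$ of zeros and ones. Put $f_\beta(u)=i^{\,u^TBu}$, where the exponent is computed
over the integers. This depends only on $u$ modulo $2$, and
$$ f_\beta(u+v)=f_\beta(u)f_\beta(v)(-1)^{\beta(u,v)} . $$
The vectors $N^{-1/2}\sum_uf_\beta(u)(-1)^{h\cdot u}\ket u$, for $h\in\mathbb F_2^n$, form an orthonormal basis.

An overlap between the bases of $\beta$ and $\beta'$ has the form $N^{-1}\sum_ug(u)$, where $|g|=1$, $g(0)=1$, and
$g$ obeys the displayed identity with $\beta+\beta'$ in place of $\beta$. If $\beta+\beta'$ is nondegenerate, then
$$ \Big|\sum_ug(u)\Big|^2=\sum_vg(v)\sum_u(-1)^{(\beta+\beta')(u,v)}=N, $$
so the two bases are unbiased.

Suppose next that $\beta$ vanishes on $U\times U$ for a subspace $U$. Then $f_\beta$ restricts to a character of
$U$. Measured in the basis of $\beta$, the state $|U|^{-1/2}\sum_{u\in U}\ket u$ is therefore uniformly
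distributed over exactly $N/|U|$ outcomes. We thus want $N/|U|$ forms that vanish on a common subspace $U$ and
have nondegenerate pairwise sums.

Let $M=2^r$ with $n/2\le r\le n$. Let $F$ be the field of order $2^r$, and write $\tr$ for the trace to
$\mathbb F_2$. This field has a basis over $\mathbb F_2$ that is orthonormal for the form $\tr(xx')$
\cite{seroussi}. Let $K$ be the span of $n-r$ of its elements, so that the trace form is nondegenerate on $K$.
Identify $\mathbb F_2^n$ with $F\oplus K$, and for $a\in F$ define
\begin{align*}
\beta_a\big((x,y),(x',y')\big)&=\tr\big(a^2xx'+axy'+ax'y\big)\\
&=\tr\big((ax+y)(ax'+y')\big)+\tr(yy').
\end{align*}
Squaring is additive in $F$, so the first line gives $\beta_a+\beta_b=\beta_{a+b}$. It also shows that every
$\beta_a$ vanishes on $U=0\oplus K$. For $a\ne0$ the map $(x,y)\mapsto(ax+y,y)$ is invertible, so the second line
shows that $\beta_a$ is nondegenerate. Since $N/|U|=M$, we conclude that \emph{whenever $N$ and $M$ are powers of
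two with $\sqrt N\le M\le N$, there are $M$ mutually unbiased bases and a pure state with}
\begin{equation}
\label{eq:tight}
\sum_{k=1}^MH_k=M\log M .
\end{equation}

When $n-r$ is a positive divisor of $n$, such a set occurs inside the standard complete set. That set consists of
the computational basis and the bases of the forms $\tr(auv)$ on the field of order $N$. Take $U$ to be the
subfield of order $2^{n-r}$, and keep the $M$ values of $a$ for which $\tr(au)=0$ for all $u\in U$. Their forms
vanish on $U\times U$, since $U$ is closed under multiplication. This includes examples with $M$ of order
$N/\log N$, such as $n=2^{n-r}$ with $n-r$ a power of two.

The value (\ref{eq:tight}) exceeds (\ref{eq:aza}) by $\log(1+\frac{M-1}{N})$ per basis, which tends to zero for
$M\ll N$. For other $M$ between $\sqrt N$ and $N=2^n$, discarding bases from the next power of two gives
$\bar H_S\le\log2M$. Relation (\ref{eq:aza}) is therefore essentially the best bound that holds for every set,
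while almost every subset of a complete set obeys the much stronger relation (\ref{eq:main}). The proofs do not
single out an explicit good subset, and we do not know whether (\ref{eq:square}) and (\ref{eq:small}) are optimal
for $M\ll\sqrt N$.

\end{document}
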